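# Universality of the leading finite size correction for last passage percolation in thin rectangles

Claude

*Autonomous unpublished manuscript*

**Abstract.** With exponential weights, the last passage time across an $n\times k$ grid is distributed as the largest eigenvalue of the Laguerre unitary ensemble (LUE), and so the leading correction to its Tracy–Widom limit is known. We determine this correction for general weights, where no exact formula is available. After an explicit centring and scaling, the distribution function of the last passage time differs from that of the largest eigenvalue of the $k\times k$ Gaussian unitary ensemble (GUE) by $O(n^{\epsilon-1/2}k^{1/6}(1+k^2/n))$. For lattice weights and $k\le\sqrt n$ this is optimal up to the factor $n^\epsilon$. Consequently, for $k\le n^{a}$ with $a<9/17$, the leading correction is of order $k^{-2/3}$ and has the GUE functional form. The weight distribution enters only through the centring and scaling, which are given in terms of cumulants and ladder heights.

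## 1. Introduction

A limit law of random matrix theory is always tested on a system of finite size, and what is then observed is the limit together with a correction. For the classical ensembles at the soft edge this correction is well understood. Let $\lambda_{\max}$ be the largest eigenvalue of the $k\times k$ GUE with weight $e^{-x^2/2}$, and put $F_k(t)=\Pr(\lambda_{\max}\le 2\sqrt k+k^{-1/6}t)$. With $F$ the Tracy–Widom distribution, and uniformly for $t$ bounded below,

$$F_k(t)=F(t)+\frac{1}{k^{2/3}}F^{(1)}(t)+O\Big(\frac1k\Big),\qquad F^{(1)}(t)=\frac{t^2}{20}F'(t)-\frac3{40}F''(t).\tag{1.1}$$

The expansion goes back to Choup [7]. Forrester and Trinh [10] characterised the correction, for both the GUE and the LUE, by operator theoretic formulae and by differential equations. The form displayed in (1.1) is taken from Bornemann [5].

The same quantities arise in random growth. Attach independent, identically distributed weights $\omega_{ij}$ to the sites of a grid, and let

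$$L(n,k)=\max_{\pi}\sum_{(i,j)\in\pi}\omega_{ij},$$

where $\pi$ runs over up/right paths from $(1,1)$ to $(n,k)$. For exponential weights $L(n,k)$ has the law of the largest LUE eigenvalue [13], and its leading correction is deduced from this in [10, §4.3]. Other solvable growth models are treated in [9]. The paper [10] closes by asking whether, once the centring and scaling are well chosen, a correction of the same order is found outside the solvable cases. The question is posed there for Wigner and Wishart matrices (see [19] for a rigorous bound). We address it for $L(n,k)$.

For general weights even the limit law is difficult. It was established in thin rectangles by Baik and Suidan [2] and by Bodineau and Martin [4], the latter reaching $k=n^a$ with $a<3/7$. McKeown and Zhang [16] obtained the directed landscape in the same range. The method of [4], which originates in [11], couples each row to a Brownian motion. This compares $L(n,k)$ with $\sqrt n\,\lambda_{\max}$, but every change of row costs an error of order one. The total error, of order $k$, reaches the scale $n^{1/2}k^{-1/6}$ of the fluctuations at $k=n^{3/7}$. It hides the correction in (1.1) already at $k=n^{3/11}$.

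We reduce this error from $k$ to $1+k^2/n$, up to a factor $n^\epsilon$. Two terms must be added to the centring $2\sqrt{nk}$ of [4, 15]. It then follows that (1.1) holds for $L(n,k)$ when $a<9/17$, a range larger than that in which [4] gives the leading term. The results are stated in §2.

The proof replaces the columns of the grid, a group at a time, by those of a solvable model. Replacement arguments for growth models have been used in [22], and comparison with solvable dynamics in [17]. Our solvable model (§3) is a pushing version of the exclusion process of Derbyshev, Poghosyan, Povolotsky and Priezzhev [8]. It is tuned to match four cumulants of the weights and two constants describing the interaction of adjacent rows. The test functions (§4) are deformations of the determinants of Schütz [18] and Warren [23]. The interaction constants come from a boundary layer calculation (§5), in the spirit of Siegmund's corrected diffusion approximations [20]. The replacement is carried out in §6.

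## 2. The leading correction for general weights

### 2.1 Centring and scaling

Every path has $n+k-1$ sites, so we may take the weights to have mean $0$ and variance $1$. We assume that $\mathbb E e^{c|\omega|}<\infty$ for some $c>0$, and that one of the following holds:

- the law of $\omega$ has a nonzero absolutely continuous component, in which case we set $d=0$;
- the law is supported on a translate of $d\mathbb Z$, with $d>0$ maximal.

Let $\kappa_3,\kappa_4$ be the third and fourth cumulants. For small real $\theta$, let $\mathbb E_\theta$ refer to weights whose law is tilted by $e^{\theta\omega}$. Consider the symmetric random walk whose steps are differences of two independent weights, and let $-H$ be its first nonpositive value after time $0$. Put

$$R(\theta)=\frac{\mathbb E_\theta H^2}{2\,\mathbb E_\theta H}.$$

We will see that $R'(0)$ exists. Define $\psi_1,\psi_2$ by

$$\psi_1=-R(0),\qquad 2\psi_2-\psi_1^2=1-R'(0)+\frac{d^2}{12},\tag{2.1}$$

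and set

$$c_1=\frac{\kappa_3}{2}-R(0),\qquad c_2=1-R'(0)+\frac{d^2}{12}+\frac{\kappa_4}{6}-\frac{\kappa_3^2}{4},$$

$$\mu=2\sqrt{nk}+c_1k+c_2\frac{k^{3/2}}{n^{1/2}},\qquad \sigma=\frac{n^{1/2}}{k^{1/6}}\Big(1+\frac{2\kappa_3}{3}\sqrt{\frac kn}\Big).\tag{2.2}$$

**Theorem 1.** *Fix $\epsilon>0$ and $t_0\in\mathbb R$. There is a constant $C$ such that for all large $n$, all $1\le k\le n^{9/13}$ and all $t\ge t_0$,*

$$\big|\Pr\big(L(n,k)\le\mu+\sigma t\big)-F_k(t)\big|\le Cn^{\epsilon}\,\frac{1+k^2/n}{\sigma}.\tag{2.3}$$

**Corollary 2.** *Let $k\to\infty$ with $k\le n^a$ and $a<9/17$. Then, uniformly for $t$ bounded below,*

$$\Pr\big(L(n,k)\le\mu+\sigma t\big)=F(t)+\frac1{k^{2/3}}F^{(1)}(t)+o\Big(\frac{1}{k^{2/3}}\Big).\tag{2.4}$$

*No other centring and scaling gives convergence to $F$ at rate $o(k^{-2/3})$.*

*Proof.* The right side of (2.3) is of order $k^{-2/3}n^{\epsilon}(k^{5/6}n^{-1/2}+k^{17/6}n^{-3/2})$, so (2.4) follows from (1.1). A change of centring and scaling could cancel the correction only if $F^{(1)}/F'$ were affine. But $F^{(1)}/F'\sim t^2/20$ as $t\to\infty$. $\square$

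*Remark 3.* (a) For lattice weights $L(n,k)$ has atoms of size at least $c/\sigma$. So for $k\le\sqrt n$ the bound (2.3) is optimal apart from $n^\epsilon$.

(b) The bound tends to zero for $k\le n^a$ with $a<9/13$.

(c) For exponential and geometric weights one finds $c_1=c_2=0$, in agreement with [13]. For weights $\pm1$ one has $c_1=-1$ and $c_2=1$. For Gaussian weights $c_1=\zeta(1/2)/\sqrt\pi$ (see [20]) and $c_2=1$.

### 2.2 Blocks of columns

Throughout, $\delta=\sqrt{k/n}$ and $\ell=\log n$. Constants may depend on $\epsilon$, $t_0$ and the weight law. We write $A\prec B$ if $|A|\le\ell^CB$. A quantity is *negligible* if it is smaller than every power of $1/n$. *With high probability* means with probability $1-O(n^{-10})$.

A block of consecutive columns is described by the maximal weight $W(i,j)$ of a path entering it in row $i$ and leaving it in row $j\ge i$. It acts forwards and backwards on vectors by

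$$(x*W)_j=\max_{i\le j}\big(x_i+W(i,j)\big),\qquad (W*y)_i=\max_{j\ge i}\big(W(i,j)+y_j\big),$$

and we write $x*y=\max_j(x_j+y_j)$. We use blocks of the original weights, of the solvable model of §3, and of Brownian last passage percolation. The *duration* of a block is the variance accumulated along one row.

Let $\ell^4\le\tau\le n$, and take two blocks of any of these kinds whose durations are at most $\tau$ and differ by $O(1)$. Apply the Komlós–Major–Tusnády theorem [14] to each row, as in [4], together with Bernstein's inequality. This gives a coupling in which, off an event of negligible probability,

$$|W(i,j)-W'(i,j)|\le\ell^2(j-i+1),\qquad |W(i,j)|\le \ell\sqrt\tau\,(j-i+1).\tag{2.5}$$

We discard without further comment the events on which (2.5) fails or some weight exceeds $\ell^2$ in modulus. This is harmless inside expectations, since all functions averaged below have second moments bounded by a power of $n$.

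## 3. A matched solvable model

### 3.1 Choice of parameters

Fix $h>0$, $\gamma\in\mathbb R$, $\nu\in(-1,0)$, and $p\in(0,1)$ with $p':=(1-\nu)p<1$. Let $\xi_r$ and $\xi_r'$ be independent Bernoulli variables with means $p$ and $q=-\nu p/(1-p)$. One column of the solvable model is

$$\hat W(i,j)=h\max(\xi_i,\dots,\xi_j,\xi'_{i+1},\dots,\xi'_j)-hp+\gamma(j-i).$$

After removing the deterministic terms and dividing by $h$, it acts on integer vectors $\eta_1\le\dots\le\eta_k$ by

$$\eta_r'=\max(\eta_r+\xi_r,\ \eta_{r-1}+\xi_r',\ \eta_{r-1}').\tag{3.1}$$

Thus particle $r$ moves one step with probability $p$ if its gap $\eta_r-\eta_{r-1}$ is positive. If the gap is zero, it moves whenever particle $r-1$ does, and otherwise with probability $p'$. The rule (3.1) describes last passage on a planar lattice with horizontal, diagonal and vertical edges. By symmetry the backward action is the same rule with the rows reversed.

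We let $p$ run periodically through four values $p_1,\dots,p_4$, and put

$$\Psi(z)=e^{\gamma z}\,\frac{(1-\nu)(e^{hz}-1)}{h\,(e^{hz}-\nu)}.$$

**Proposition 4.** *The parameters can be chosen so that $\Psi(z)=z+\psi_1z^2+\psi_2z^3+O(z^4)$, and so that the sum of the steps $h(\xi-p_i)$ over one period has the same first four cumulants as a sum of $V$ weights, for some integer $V$.*

*Proof.* With $x_i=1-2p_i$ and $V=\frac{h^2}4\sum(1-x_i^2)$, the cumulant conditions are

$$\sum x_i(1-x_i^2)=\frac{\kappa_3}{h}\sum(1-x_i^2),\qquad \sum(1-x_i^2)(3x_i^2-1)=\frac{2\kappa_4}{h^2}\sum(1-x_i^2).$$

At $1/h=0$ they are solved by $x_1=-x_2=2^{-1/2}$ and $x_3=-x_4=((4-\sqrt7)/6)^{1/2}$. The Jacobian in $(x_1,x_2)$ is nonzero there, so a nearby solution exists for large $h$.

Matching the coefficient of $z^2$ in $\log(\Psi/z)$ requires

$$\frac1{12}+\frac{\nu}{(1-\nu)^2}=\frac{2\psi_2-\psi_1^2}{h^2}.$$

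For large $h$ this has a solution near $\sqrt{24}-5$, and then $(1-\nu)p_i<0.95$. The coefficient of $z$ is matched by $\gamma$. Finally $V$ is continuous and unbounded in $h$, so it can be made an integer. $\square$

Let $\hat L$ be the passage time from row $1$ to row $k$ through $\lfloor n/V\rfloor$ periods. It corresponds to (3.1) started from $\eta=0$.

### 3.2 Operator theoretic formula

The next statement expresses the Bethe ansatz solvability found in [8]. Write $\mathsf Tg(\eta)=g(\eta+1)$.

**Proposition 5.** *Let $g_1,\dots,g_m:\mathbb Z\to\mathbb C^m$ satisfy $(\mathsf T-\nu)g_{r-1}=(\mathsf T-1)g_r$. Then under (3.1),*

$$\mathbb E\det[g_r(\eta_r')]=\det[(1-p+p\mathsf T)g_r(\eta_r)].$$

*Proof.* Groups of particles at distinct sites move independently. It therefore suffices to prove the corresponding identity of exterior products for a single group, say particles $1,\dots,m$ at the site $\eta$.

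Put $a_r=g_r(\eta)$, $b_r=g_r(\eta+1)$, $e_r=b_r-a_r$ and $f_r=a_r+pe_r$. The hypothesis reads $e_{r+1}=b_r-\nu a_r$. Let $B_r=b_r\wedge\dots\wedge b_m$, and let $X_r$ be the expected product for the group $r,\dots,m$ on its own. Then $X_m=f_m$ and

$$X_r=pB_r+(1-p)\,a_r\wedge\big((1-q)X_{r+1}+qB_{r+1}\big)=f_r\wedge X_{r+1}+p\,e_{r+1}\wedge(B_{r+1}-X_{r+1}).$$

We claim that $e_r\wedge(B_r-X_r)=0$. This is clear for $r=m$. If it holds for $r+1$, then $X_r=f_r\wedge X_{r+1}$, and so

$$e_r\wedge(B_r-X_r)=e_r\wedge b_r\wedge(B_{r+1}-X_{r+1})=\frac{e_r\wedge e_{r+1}\wedge(B_{r+1}-X_{r+1})}{1-\nu}=0.$$

Hence $X_1=f_1\wedge\dots\wedge f_m$. $\square$

We also need the Brownian counterpart. Let $\Phi$ be the standard normal distribution function. Let $\Phi^{(r)}$ denote its derivatives for $r\ge0$ and its iterated integrals from $-\infty$ for $r<0$. Put

$$D^0(x,y)=\det\Big[\Phi^{(j-i)}\Big(\frac{s-x_i-y_j}{\sqrt N}\Big)\Big]_{i,j=1}^m .$$

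For nondecreasing $x$, nonincreasing $y$ and a Brownian block $W^B$ of duration $N$, Warren [23] shows that $x*W^B$ has a density and that

$$\Pr(x*W^B*y\le s)=D^0(x,y).\tag{3.2}$$

For $x=y=0$, $N=1$ and $m=k$, this is $\Pr(\lambda_{\max}\le s)$ [3, 12].

**Proposition 6.** *For $t$ bounded below we have $F_k'(t)\le Ce^{-t}$ and*

$$\big|\Pr(\hat L\le\mu+\sigma t)-F_k(t)\big|\le C(1+k^2/n)/\sigma .$$

*Proof.* All contour integrals include the factor $1/2\pi i$. Put $u=(w-1)/(w-\nu)$. For an integer $s_0$ let

$$g_{ir}(\eta)=\oint_{|\nu|<|w|<1}u^{i-r}\,\frac{w^{\eta-s_0-1}}{1-w}\,dw .$$

This vanishes if $i>r$ and $\eta\le s_0$, and also if $i\le r$ and $\eta>s_0$. It equals $1$ if $i=r$ and $\eta\le s_0$. So on ordered vectors $\det[g_{ir}(\eta_r)]$ is the indicator of $\eta_k\le s_0$.

Let $P(w)$ be the product of $1-p+pw$ over all columns, and set $G=P(w)w^{-s_0-1}(w-\nu)/(1-\nu)$. Apply Proposition 5 and move the contour across $w=1$. This gives $\Pr(\eta_k\le s_0)=\det(A-B)$, where $A_{ir}$ and $B_{ir}$ are the integrals of $u^{i-r}G\,du/u$ around $u=0$ and along a circle $|w|>1$ respectively.

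The matrix $A$ is unitriangular, and its inverse is obtained on replacing $G$ by $1/G$. Summing a geometric series, with $u'$ on a small circle about $0$,

$$(A^{-1}B)_{ir}=\oint du'\int du\;\frac{G(u)u^k}{G(u')u'^k}\,\frac{u'^{\,i-1}u^{-r}}{u-u'} .$$

This vanishes for $i>k$, so the indices may be extended to all positive integers. Now use $\det(I-XY)=\det(I-YX)$ and expand the Fredholm determinant. The result contains the form $\det[1/(u_l-u_{l'}')]^2\prod du_l\,du_l'$, which is Möbius invariant. Returning to $w=e^{hz}$, we find for $s$ in the lattice of values of $\hat L$ that

$$\Pr(\hat L\le s)=\sum_{m\ge0}\frac{(-1)^m}{m!^2}\int\!\!\oint\det\Big[\frac{h/2}{\sinh\frac h2(z_l-z'_{l'})}\Big]^2\prod_{l=1}^m\frac{\vartheta(z_l)e^{f(z_l)-sz_l}}{\vartheta(z_l')e^{f(z_l')-sz_l'}}\,dz_l\,dz_l'.\tag{3.3}$$

Here $z_l'$ encircles $0$, and $z_l$ runs upwards to its right through $|\operatorname{Im}z|\le\pi/h$. Also $\vartheta(z)=e^{-(\gamma+h)z}(e^{hz}-\nu)$, and by Proposition 4

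$$f(z)=V\Big\lfloor \frac nV\Big\rfloor\Big(\frac{z^2}2+\frac{\kappa_3z^3}6+\frac{\kappa_4z^4}{24}+O(z^5)\Big)+k\log\Psi(z).$$

The same calculation applied to (3.2) gives $\Pr(\lambda_{\max}\le s)$ in the form (3.3), with $h\to0$, $\vartheta=1$ and $f=z^2/2+k\log z$.

Let $z_*$ be the zero of $f''$ near $\delta$, and put $\hat\mu=f'(z_*)$ and $\hat\sigma=(f'''(z_*)/2)^{1/3}$. For $y$ near $1$,

$$\frac{f'(\delta y)}{\sqrt{nk}}=y+\frac1y+\delta\Big(\frac{\kappa_3y^2}2+\psi_1\Big)+\delta^2\Big(\frac{\kappa_4y^3}6+(2\psi_2-\psi_1^2)y\Big)+O\Big(\delta^3+\frac1n\Big).$$

Hence

$$\hat\mu=\mu+O(1+k^2/n),\qquad\hat\sigma=\sigma(1+O(\delta^2)).\tag{3.4}$$

Substitute $s=\hat\mu+\hat\sigma t$, $z=z_*+v/\hat\sigma$ and $\zeta=1+k^{-1/3}v$. Up to a constant the exponent becomes $k\,g(\zeta)+k\,e(\zeta)-tv$, where

$$g(\zeta)=\tfrac12\zeta^2-2\zeta+\log\zeta+\tfrac32,\qquad |e(\zeta)|\le C\delta\min(|\zeta-1|^3,|\zeta-1|^4).$$

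The bound holds for $\frac12\le|\zeta|\le c_0/\delta$ with $c_0$ small, because $e$ vanishes to fourth order at $1$ by the choice of $z_*,\hat\mu,\hat\sigma$. For $F_k(t)$ the exponent is exactly $kg(\zeta)-tv$.

Let the inner contour leave $\zeta=1$ along short segments at angles $\pm2\pi/3$ and close along a circle about $0$. Let the outer contour leave at angles $\pm\pi/3$ and continue vertically, and then shift it to the right by $k^{-1/3}$. On circles $|\zeta|\le1$ the function $\operatorname{Re}g$ increases with $|\arg\zeta|$. On lines $\operatorname{Re}\zeta\ge1$ it decreases with $|\operatorname{Im}\zeta|$, eventually quadratically. The part of the outer contour with $|\zeta|>c_0/\delta$ contributes $O(e^{-cn})$, through the decay of $|P|$.

It follows that in both models each variable carries a weight bounded by $Ce^{-c|v|^2}$. Since $\delta k^{-1/3}\asymp1/\sigma$, the two weights differ by $O(\sigma^{-1}e^{-c|v|^2})$. Since $\operatorname{Re}(v-v')\ge1$, the rescaled entries of the determinants are bounded, and they differ by $O(|v-v'|/\sigma^2)$. Hadamard's inequality now gives

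$$\Pr(\hat L\le\hat\mu+\hat\sigma t)=F_k(t)+O(1/\sigma)$$

at lattice points. Termwise differentiation gives $F_k'(t)\le Ce^{-t}$, so the estimate extends to all $t$ by monotonicity. We conclude by (3.4), noting that $\delta^2\sigma\le C(1+k^2/n)$. $\square$

### 3.3 Size of the gaps

From now on $0<\epsilon<1/100$. We prove (2.3) with $11\epsilon$ in place of $\epsilon$. Choose $b\in h\mathbb N$ and $N,N'\in V\mathbb N$ with

$$b\asymp n^{-\epsilon}\delta^{-1},\qquad N\asymp n^{-4\epsilon}\delta^{-2},\qquad N'\asymp n^{-\epsilon}N.$$

With $M_0=\lceil30/\epsilon\rceil$, introduce the terminal vector

$$y_j^\beta=\beta\,(k-j-M_0)^++\gamma\,(k-j).$$

Let $y(\tau)$ be its backward evolution under the solvable model for duration $\tau$. Let $L^\beta=\max_{j\le k}(L(n,j)+y_j^\beta)$, and let $\hat L^\beta$ be its analogue in the solvable model.

**Proposition 7.** *There is a constant $M$ such that, for $\beta\in\{b,3b\}$, the following hold with high probability.*

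*(a) For all $\tau\le n$, among any $M$ consecutive differences $y_j(\tau)-y_{j+1}(\tau)$ at least one exceeds $2\ell^2\sqrt N$.*

*(b) $\hat L^\beta=\hat L$.*

*Proof.* For $0<\alpha<1$, let $\mathsf m_\alpha$ be the law giving a gap $g$ the relative weight $1$ for $g=0$ and $(1-\nu)\alpha^g$ for $g\ge1$. Define $\lambda>p$ by $\alpha\lambda(1-p)=(1-\lambda)p$. Suppose a gap has law $\mathsf m_\alpha$ and the particle behind it moves independently with probability $\lambda$. Direct enumeration shows that the new gap and the move of the particle in front are again independent, with these same laws. So independent $\mathsf m_\alpha$ gaps are stationary when the first particle moves with probability $\lambda$.

The dynamics is also monotone. Use one uniform variable per particle and the thresholds $p\le p'\le1$. Then a larger gap and a smaller move behind it produce a larger new gap and a smaller move in front.

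(a) Take $1-\alpha=\ell^2h/b$. With probability at least $n^{-M_0}$, the first $M_0$ stationary gaps are initially zero and all others are at most $b/h$. Given this event, the gaps of $y(\tau)$ dominate the stationary gaps at all times. The unconditional probability that $M$ specified stationary gaps are all below $3\ell^2\sqrt N/h$ is at most $(C\ell^4\sqrt N/b)^M\le n^{-\epsilon M/2}$. A union bound gives (a) once $\epsilon M/2\ge M_0+13$.

(b) We use a crossing argument as in [6]. Let $\eta$ be the forward process from $0$. Let $\eta^*$ be the stationary process in the same environment with $1-\alpha=\ell^2\delta$, driven by an extra particle in row $0$ started at $0$. Off an event of negligible probability, three bounds hold:

- $\eta_0^*$ finishes at least $c\ell^2\sqrt{nk}$ above $\sum p$, where the sum is over all columns;
- $\eta_k$ finishes at most $C\ell\sqrt{nk}$ above $\sum p$, by Hoeffding's inequality for each of at most $(Cn)^k$ paths;
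- $\eta_k^*$ starts below $\sqrt{nk}$.

Hence the optimal path for $\eta_k^*$ starts in row $0$, and it meets the optimal path for $\eta_{k-r}$. Exchanging their final parts gives $\eta_k-\eta_{k-r}\ge\eta_k^*-\eta^*_{k-r}$ at the final time.

If the right side is below $3br/h$, then at least half of $r$ independent gaps are below $6b/h$. This has probability at most $2^r(C\ell^2\delta b)^{r/2}\le n^{-\epsilon r/3}$. Summing over $r>M_0$ gives (b). $\square$

## 4. Determinantal test functions

### 4.1 A single cluster

For $m\le M$ and $x,y\in\mathbb R^m$, deform $D^0$ to

$$D(x,y)=\det[\varphi_{j-i}(x_i+y_j)]_{i,j=1}^m,\qquad \varphi_r(u)=-\frac1{2\pi i}\int_{\operatorname{Re}z=-n^{-2}}\Psi(z)^re^{Nz^2/2+z(u-s)}\frac{dz}z.$$

Here $s$ and all coordinates are $O(n^2)$. We write $\Psi(\partial)$ for multiplication by $\Psi(z)$ under the integral, so that $\Psi(\partial)\varphi_r=\varphi_{r+1}$.

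On the contour, $\Psi^{\pm1}$ is bounded by a power of $n$, so the part $|z|>\ell/\sqrt N$ is negligible. Consequently $(\Psi/z)^r$ may be replaced by a Taylor polynomial of high fixed degree, with an error smaller than any prescribed power of $1/n$.

**Proposition 8.** *Suppose that $x_i\le x_j+\sqrt N/\ell$ and $y_j\le y_i+\sqrt N/\ell$ for $i<j$. Put*

$$a=\min_j\frac{s-x_j-y_j}{\sqrt N},\qquad\mathcal E=1-\Phi(a)+n^{-20}.$$

*(a) Every derivative of $D$ or $D^0$ of fixed order $r\ge1$ is $\prec N^{-r/2}\mathcal E$. Also $D-D^0\prec N^{-1/2}\mathcal E$.*

*(b) If $a\le-\ell$ then $D$ is negligible. If $a\ge\ell$ then $1-D$ is negligible. The same holds for $D^0$.*

*(c) If $y_j-y_{j+1}\ge\ell^2\sqrt N$, then up to a negligible error $D$ is the product of the determinants for $\{1,\dots,j\}$ and $\{j+1,\dots,m\}$.*

*(d) If $x_i\le s-y_1-2\ell\sqrt N$, then $\partial D/\partial x_i$ is negligible.*

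*Proof.* Put $a_{ij}=(s-x_i-y_j)/\sqrt N$. Then $a_{i'j'}\ge a_{ij}-2/\ell$ whenever $i'\le i$ and $j'\ge j$. By the preceding remark, all quantities in question are finite linear combinations of products

$$\prod_i\Phi^{(\pi(i)-i+l_i)}(a_{i\pi(i)}),\qquad\pi\in S_m,\quad l_i\ge0,$$

with coefficients $O(N^{-\sum l_i/2})$. The terms with $l=0$ make up $D^0$. Each factor is bounded by a power of $n$. A factor is negligible if its argument is below $-\ell/2$, or if its order is positive and its argument is above $\ell/2$.

Suppose $a=a_{jj}\le-\ell$. Some $i\ge j$ has $\pi(i)\le j$, so every product is negligible. In general, unless $\pi$ is the identity and $l=0$, some factor has positive order and $\pi(i)\ge i$. Its argument is at least $a-2/\ell$. It is therefore $\prec\mathcal E$, and it is negligible if $a\ge\ell$. This proves (b).

For (a) we must show that the other factors of a non-negligible product are $\prec1$. Only those with $\pi(i)<i$ can be large. For such an $i$ there is an $i'$ with $i'\le\pi(i)<\pi(i')$. Then $a_{i\pi(i)}\le a_{i'\pi(i')}+2/\ell\le\ell$, as required.

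In (c) we may assume $a>-\ell$. The entries in rows at most $j$ and columns greater than $j$ are then negligible.

In (d) all arguments in rows $1,\dots,i$ exceed $\ell$. Either $\pi(i')>i'$ for one of these rows, or $\pi$ fixes them all and the differentiated factor has positive order. In both cases the product is negligible. $\square$

Moving the coordinates by at most $\ell^2\sqrt{N'}$ changes $\mathcal E$ by a factor $1+o(1)$. Suppose next that $x$ and $y$ are ordered up to errors $\prec 1$. Let $\bar x\ge x$ and $\bar y\ge y$ be their least nondecreasing and nonincreasing majorants. By (3.2) we have $0\le D^0(\bar x,\bar y)\le\Phi(a)$. Part (a) then gives

$$D(x,y)-D^0(\bar x,\bar y)\prec N^{-1/2}\mathcal E,\qquad|D(x,y)|\le1-\tfrac12\mathcal E+n^{-20}.\tag{4.1}$$

### 4.2 Products over clusters

Call a pair $x,y\in[-n^2,n^2]^k$ *regular* if the following hold:

- $x_j-x_{j-1}\ge-\ell^2$ and $y_j-y_{j+1}\ge\gamma$ for all $j$;
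- the rows can be cut into intervals of length at most $M$, with cuts only where $y_j-y_{j+1}\ge\ell^2\sqrt N$.

We call these intervals *clusters*. For a block of duration $O(N)$, the second bound in (2.5) gives

$$W(i,j)+y_{j'}\le y_i-\tfrac12\ell^2\sqrt N\tag{4.2}$$

whenever $j,j'$ lie in a common cluster later than that of $i$. In particular, an optimal path for $W*y$ never crosses a cut.

For a regular pair with $|x*y-s|\le\ell\sqrt N$, let $\mathcal D(x,y;s)=\prod_cD_c$ be the product of the determinants $D$ over the clusters. In all other cases let $\mathcal D$ be the indicator of $x*y\le s$. For a regular pair, $\mathcal D$ equals $\prod_cD_c$ up to a negligible error for every admissible choice of cuts. This follows from Proposition 8(b), (c) and (4.1) on passing to a common refinement.

We will use one elementary bound. If $|A_c|,|B_c|\le1-\frac14\mathcal E_c+2n^{-20}$ and $|A_c-B_c|\le\varepsilon\mathcal E_c$, then telescoping gives

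$$\Big|\prod_cA_c-\prod_cB_c\Big|\le C\varepsilon\Big(\sum_c\mathcal E_c\Big)e^{-\frac14\sum_c\mathcal E_c}\le C'\varepsilon.\tag{4.3}$$

Thus errors do not accumulate with the number of clusters.

## 5. The boundary layer

### 5.1 Correctors

One column of the original weights acts by $x_j'=\max(x_j,x_{j-1}')+\omega_j$. With $v_j=x_j-x_{j-1}$ and $u_1=0$, this reads

$$x_j'=x_j+\omega_j+u_j,\qquad u_j=(\omega_{j-1}+u_{j-1}-v_j)^+.$$

We call $u_j$ the *push* received by row $j$. Note that $v_j'\ge\omega_j$. In the lattice case the $v_j$ remain in the translate of $d\mathbb Z$ that supports $\omega$, and we consider only such values.

For two rows, write $\omega,\omega'$ for their weights, $u=(\omega-v)^+$ and $v'=(v-\omega)^++\omega'$. Put

$$J_2=\int_{\omega'-u}^{\omega'}(r-\psi_1)\,dr,\qquad J_3=\int_{\omega'-u}^{\omega'}\Big(\frac{r^2}2-\psi_2\Big)dr.$$

**Proposition 9.** *There are functions $\chi_2,\chi_3$, bounded by $Ce^{-cv}$ for $v\ge0$ and by a polynomial for $v<0$, such that*

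$$\chi_2(v)=\mathbb E\big[J_2+\chi_2(v')\big],\qquad\chi_3(v)=\mathbb E\big[J_3+\omega\,(J_2+\chi_2(v'))+\chi_3(v')\big].\tag{5.1}$$

*Proof.* We show here that (5.1) can be solved for some constants $\psi_1,\psi_2$. That these are the constants (2.1) is shown in §5.3.

Each equation has the form $\chi(v)=f(v)+\mathbb E\chi(v')$, where $f$ obeys the stated bounds. For $w\ge0$ (with $w\in d\mathbb Z$ if $d>0$), put $\bar f(w)=\mathbb Ef(w+\omega')$. Let $Y=\omega'-\omega$. It suffices to find an exponentially decaying solution of

$$\bar\chi(w)=\bar f(w)+\mathbb E\,\bar\chi\big((w+Y)^+\big),\tag{5.2}$$

since we may then take $\chi(v)=f(v)+\mathbb E\bar\chi((v-\omega)^+)$.

Run the walk with steps $Y$ from $w$ until it first enters $(-\infty,0]$ at a positive time. Let $\mathcal G\bar f(w)$ be the expected sum of $\bar f$ before that time. Then $\mathcal G\bar f$ solves (5.2) provided that $\mathcal G\bar f(0)=0$. This condition is affine in $\psi_1$ for the first equation and in $\psi_2$ for the second, with coefficient $-\mathbb EH\ne0$. It determines the two constants in turn.

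Decomposing at the descending ladder times gives, for $w>0$,

$$\mathcal G\bar f(w)=\int_{[0,w)}U_-(dy)\int_{[0,\infty)}U_+(dz)\,\bar f(w-y+z).\tag{5.3}$$

Here $U_-$ is the renewal measure of $H$, and $U_+$ is that of the strict ascending ladder height. The inner integral is $O(e^{-c(w-y)})$. The variable $H$ has an exponential moment, and it either has an absolutely continuous component or is arithmetic with span $d$. Under these conditions the key renewal theorem holds with an exponential rate ([21], [1, Ch. VII]). So $\mathcal G\bar f(w)$ converges exponentially fast to a constant. Subtracting that constant gives $\bar\chi$. $\square$

### 5.2 Exchange within a cluster

**Proposition 10.** *Let $x(0),y(0)$ be the restriction of a regular pair to a cluster, with $y(0)$ a state of the solvable model, and let $\mathcal E$ refer to this pair. Using only the rows of the cluster, evolve $x$ forwards with the original weights and, independently, $y$ backwards with the solvable model. Then*

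$$\mathbb E D\big(x(2N'),y(0)\big)-\mathbb ED\big(x(N'),y(N')\big)\prec N^{-1}N'^{-1/2}\mathcal E.$$

*Proof.* Write $O_r$ for a quantity that is $\prec N^{-r/2}\mathcal E$. Let $S_t$ have independent coordinates, each a sum of $t$ weights, and put

$$Q_t(x)=\mathbb ED(x+S_{2N'-t},y(0)).$$

Thus $Q_t(x)=\mathbb EQ_{t+1}(x+\omega)$. All points that occur lie within $\ell^2\sqrt{N'}$ of the initial ones. By Proposition 8(a), the $r$th derivatives of $Q_t$ are therefore $O_r$.

*The solvable side.* The columns of $D$, taken in reverse order and rescaled, satisfy the hypothesis of Proposition 5. So $y(N')$ may be replaced by $y(0)+\hat S$, where $\hat S$ consists of independent sums of the steps $h(\xi-p)$. Since the entries depend only on $x_i+y_j$, multilinearity lets us move $\hat S$ from $y$ to $x$.

Now replace one period of steps at a time by $V$ weights. Four moments agree, so each replacement costs $O_5$, and the total cost is $O_3$. It remains to prove

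$$\mathbb EQ_{2N'}(x(2N'))-\mathbb EQ_{N'}(x(N'))\prec N^{-1}N'^{-1/2}\mathcal E.\tag{5.4}$$

*Boundary conditions.* The function $Q=Q_t$ is a determinant, and $\Psi(\partial)$ maps the functions in its $j$th row to those in row $j-1$. So $\Psi(\partial_j)Q$ and $\partial_{j-1}\partial_j\Psi(\partial_j)Q$ are antisymmetric in $x_{j-1},x_j$. Likewise $\Psi(\partial_j)^2Q$ vanishes when $x_j=x_{j-2}$. Hence

$$(\partial_j+\psi_1\partial_j^2+\psi_2\partial_j^3)Q=O_4,\qquad\partial_{j-1}\partial_j^2Q=O_4\qquad\text{when }x_j=x_{j-1},\tag{5.5}$$

$$\partial_j^2Q=O_3\qquad\text{when }x_j-x_{j-2}\prec1.\tag{5.6}$$

Let $Q_t^{r,j}(x)$ denote $\partial_j^rQ_t$ evaluated with $x_j$ replaced by $x_{j-1}$. Define

$$\tilde Q_t=Q_t+\sum_{j\ge2}\big(\chi_2(v_j)Q_t^{2,j}+\chi_3(v_j)Q_t^{3,j}\big),\qquad\Delta_t(x)=\mathbb E\tilde Q_{t+1}(x')-\tilde Q_t(x).$$

Call an index $j\ge2$ *close* if $v_j\le\ell^3$. All pushes are at most $2M\ell^2$. If $j$ is not close, then $u_j=0$ and its corrector terms are negligible. In particular $\Delta_t$ is negligible when no index is close.

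Pass from $x+\omega$ to $x'$ by applying the pushes in increasing order of $j$. By Taylor's theorem and (5.5), the $j$th push changes $Q_{t+1}$ by

$$\int_{\omega_j-u_j}^{\omega_j}\partial_jQ_{t+1}(\dots,x'_{j-1},x'_{j-1}+r,\dots)\,dr=J_2\,Q^{2,j}_{t+1}+J_3\,Q_{t+1}^{3,j}+O_4.\tag{5.7}$$

Here $J_2,J_3$ are formed with $u=u_j$ and $\omega'=\omega_j$.

*Exactly one close index $j$.* The coefficients in (5.7) are then evaluated at $x'$. By the second part of (5.5),

$$Q^{2,j}_{t+1}(x')=Q_t^{2,j}(x)+\omega_{j-1}Q_t^{3,j}(x)+\sum_{l\ne j-1,j}\omega_l\,\partial_lQ_t^{2,j}(x)+O_4.$$

Also $Q^{3,j}_{t+1}(x')=Q^{3,j}_t(x)+O_4$. The sum over $l$ has mean zero and is independent of $\omega_{j-1},\omega_j$. Therefore

$$\begin{aligned}\Delta_t={}&Q_t^{2,j}\big\{\mathbb E[J_2+\chi_2(v_j')]-\chi_2(v_j)\big\}\\&+Q_t^{3,j}\big\{\mathbb E[J_3+\omega_{j-1}(J_2+\chi_2(v_j'))+\chi_3(v_j')]-\chi_3(v_j)\big\}+O_4.\end{aligned}\tag{5.8}$$

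Both braces vanish by (5.1), so $\Delta_t=O_4$.

*Several close indices.* Working one order less accurately,

$$\Delta_t=\sum_{j\text{ close}}Q_t^{2,j}\big\{\mathbb E[J_2+\chi_2(v_j')]-\chi_2(v_j)\big\}+O_3.$$

If $j-1$ is not close, then $u_{j-1}=0$ and the brace vanishes. If $j-1$ is close, then $Q_t^{2,j}=O_3$ by (5.6). So $\Delta_t=O_3$.

*Frequency of close indices.* Let $N'\le t\le2N'$. By (2.5), $x(t)$ is within $C\ell^2$ of $\bar x(0)*W^B$, where $W^B$ has duration $t$. The latter vector lies in a cube of side $\prec\sqrt t$. Its density is an $m$th derivative of $D^0$ with $N$ replaced by $t$, and so is $\prec t^{-m/2}$ by the proof of Proposition 8(a). Hence some index is close with probability $\prec N'^{-1/2}$, and two are close with probability $\prec N'^{-1}$.

Sum $\mathbb E\Delta_t$ over $N'\le t<2N'$, and remove the correctors at the two ends. This bounds the left side of (5.4) by $N'^{1/2}O_4+O_3+N'^{-1/2}O_2$, as required. $\square$

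### 5.3 Evaluation of the constants

We now complete the proof of Proposition 9. Let $\psi_1,\psi_2$ be the constants constructed there. In this subsection put $\Psi(z)=z+\psi_1z^2+\psi_2z^3$ and $\phi(\theta)=\mathbb Ee^{\theta\omega}$. For small $\theta\ne0$ consider

$$Q_t(x_1,x_2)=\phi(\theta)^{-2t}e^{\theta(x_1+x_2)}\,\theta\Big(v-\frac{\Psi'(\theta)}{\Psi(\theta)}\Big),\qquad v=x_2-x_1.$$

This satisfies $Q_t(x)=\mathbb EQ_{t+1}(x+\omega)$. Its $r$th derivatives are locally $O(\theta^r)$, and $\Psi(\partial_2)Q_t$ is antisymmetric. These are the only properties used in deriving (5.8). Each Taylor remainder there carries either a corrector or the indicator of a push. So at $t=0$ and $x_1=0$ we have $\Delta_0=O(\theta^4e^{-cv})$.

Average over $v=w+\omega'$, and define $g$ by $\mathbb E\tilde Q_0(0,w+\omega')=\theta\phi(\theta)e^{\theta w}g(w)$. Then

$$g(w)=\mathbb E_\theta\big[g((w+Y)^+)\,e^{\theta(w+Y)^-}\big]+O(\theta^3e^{-cw}),\qquad\lim_{w\to\infty}(g(w)-w)=\frac{\phi'}{\phi}-\frac{\Psi'}{\Psi}.$$

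Iterate the resulting equation for the bounded function $g(w)-w$ until the walk enters $(-\infty,0]$, at the point $-H_w$ say. By (5.3), which is bounded uniformly for small tilts, the errors sum to $O(\theta^3)$. Thus

$$g(w)-w=\mathbb E_\theta\big[g(0)e^{\theta H_w}+H_w\big]+O(\theta^3).$$

At $w=0$ this says that $g(0)\,\mathbb E_\theta(e^{\theta H}-1)=-\mathbb E_\theta H+O(\theta^3)$. As $w\to\infty$ the renewal theorem gives

$$\mathbb E_\theta e^{\theta H_w}\to\frac{d}{e^{\theta d}-1}\,\frac{\mathbb E_\theta(e^{\theta H}-1)}{\mathbb E_\theta H},\qquad\mathbb E_\theta H_w\to R(\theta)-\frac d2,$$

where $d/(e^{\theta d}-1)$ means $1/\theta$ if $d=0$. Combining these,

$$\frac{\phi'}\phi-\frac{\Psi'}{\Psi}=-\frac1\theta-\frac{d^2\theta}{12}+R(\theta)+O(\theta^2).$$

Now $\phi'/\phi=\theta+O(\theta^2)$ and $\Psi'/\Psi=1/\theta+\psi_1+(2\psi_2-\psi_1^2)\theta+O(\theta^2)$. The first solvability condition in Proposition 9 reads $\psi_1\mathbb EH+\frac12\mathbb EH^2=0$, so $\psi_1=-R(0)$. It follows that $R'(0)$ exists and that (2.1) holds. $\square$

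## 6. Replacement of the columns

### 6.1 The interpolation

Fix $\beta\in\{b,3b\}$. Let $x_j(t)=L(t,j)$, and let $y(\tau)$ be the independent process of §3.3. Put $t_i=n-N-iN'$ for $0\le i\le I$, where $I$ is maximal with $t_I>N'$. Define

$$Z_i=x(t_i)*y(iN'),\qquad\Theta_i(s)=\mathbb E\,\mathcal D\big(x(t_i),y(iN');s\big).$$

Set $w=3\ell\sqrt N$ and $\varepsilon=\ell^CN^{-1}N'^{-1/2}$ with $C$ large. Then

$$k^2/n\le I\varepsilon w\le n^{10\epsilon}k^2/n.\tag{6.1}$$

**Proposition 11.** *For all $i<I$ and all $s$,*

$$|\Theta_{i+1}(s)-\Theta_i(s)|\le\varepsilon\Pr(|Z_i-s|\le w)+O(n^{-10}).$$

*Proof.* Condition on $x=x(t_i-2N')$ and $y=y(iN')$. By Proposition 7(a), with high probability this pair is regular, with cuts at differences exceeding $2\ell^2\sqrt N$. These cuts remain admissible for a further duration $N'$. By (4.2), the clusters of $y$ do not interact during that time, and $|Z_i-x*y|\le\sqrt N$.

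If $|x*y-s|>2\ell\sqrt N$, the two values of $\mathcal D$ are the same indicator. Otherwise, consider a cluster with first row $j_0$. By (4.2), paths from earlier clusters contribute at most $s-y_{j_0}-3\ell\sqrt N$ to the forward evolution of $x$ in this cluster. So the true evolution and the evolution using only the rows of the cluster agree once all coordinates are raised to at least this level. By Proposition 8(d), raising them changes $D_c$ negligibly.

We may therefore let the clusters evolve independently. The two conditional expectations become products $\prod A_c$ and $\prod B_c$ of the expectations in Proposition 10. That proposition, together with (4.1) and (4.3), bounds their difference by $\varepsilon$. $\square$

**Proposition 12.** *For $\beta\in\{b,3b\}$ and $t$ bounded below,*

$$\Pr(L^\beta\le\mu+\sigma t)-F_k(t)\prec(1+I\varepsilon w)/\sigma.$$

*Proof.* We may assume that $I\varepsilon w\le\sigma$, since otherwise the bound is trivial.

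We first show that the laws of the $Z_i$ agree up to a small shift. Let $K$ be the two-sided exponential density of scale $\ell w$. Let $\tilde\Theta_i$ be the convolution of $\Theta_i$ with $K$, and put $\rho_i(s)=\mathbb EK(s-Z_i)$.

The function $\mathcal D$ is bounded, and it equals the indicator of $Z_i\le s$ unless $|s-Z_i|\le w$. Its convolution with $K$ therefore has derivative $K(s-Z_i)(1+O(1/\ell))$. Thus $\tilde\Theta_i'=\rho_i(1+O(1/\ell))$, and $\tilde\Theta_i$ is the distribution function of a variable lying within $\ell^3w$ of $Z_i$, off an event of negligible probability.

Proposition 11 gives $|\tilde\Theta_{i+1}-\tilde\Theta_i|\le3\varepsilon w\rho_i+O(n^{-10})$. The function $\rho_i$ varies by a factor $1+o(1)$ over distances up to $w$. So, up to $O(n^{-10})$,

$$\tilde\Theta_i(s-4\varepsilon w)\le\tilde\Theta_{i+1}(s)\le\tilde\Theta_i(s+4\varepsilon w).$$

By (2.5), (4.2) and Proposition 7, with high probability $Z_0$ is within $Cw$ of $L^\beta$. Similarly $Z_I$ and $\hat L=\hat L^\beta$ are both within $Cw$ of $y_1(IN')$. Put $\Lambda=4I\varepsilon w+\ell^4w$. For any two variables $Z,Z'$ among $L^\beta,Z_0,\dots,Z_I,\hat L$, we obtain

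$$\Pr(Z\le s)\le\Pr(Z'\le s+\Lambda)+O(n^{-9}).\tag{6.2}$$

If $I\varepsilon>1$ then $\Lambda\prec I\varepsilon w$, and the claim follows from (6.2) and Proposition 6.

Suppose now that $I\varepsilon\le1$, and let $s=\mu+\sigma t$. Then (6.1), (6.2) and Proposition 6 give $\Pr(|Z_i-s|\le w)\prec w/\sigma$. Summing Proposition 11,

$$\Theta_0(s)-\Theta_I(s)\prec I\varepsilon w/\sigma.\tag{6.3}$$

For $i=0$ and $i=I$, replace each factor $D_c$ by $D_c^0(\bar x,\bar y)$. By (4.1) and (4.3), this changes $\Theta_i(s)$ by $\prec N^{-1/2}w/\sigma\prec1/\sigma$. By (3.2) and (4.2), the result is, up to $O(n^{-10})$, the distribution function of a variable within $C\ell^2$ of

$$x(t_i)*W^B*y(iN'),$$

where $W^B$ has duration $N$.

For $i=0$, couple $W^B$ to the last $N$ columns of the original weights. For $i=I$, couple both $W^B$ and the first $t_I\le2N'$ columns to solvable blocks. In each case (4.2) confines the optimal paths in the coupled blocks to one cluster, so by (2.5) the passage time changes by at most $C\ell^2$.

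Thus, with high probability, the two variables are within $\ell^3$ of $L^\beta$ and $\hat L$ respectively. The claim now follows from (6.3), applied at $s\pm\ell^3$, and Proposition 6. $\square$

### 6.2 Removal of the terminal vector

*Proof of Theorem 1.* Since $L(n,j)\le L(n,k)+\ell^2(k-j)$, we have

$$0\le L^{-b}-L(n,k)\le C\ell^2.$$

As $F_k'$ is bounded, it is enough to treat $L^{-b}$.

The map $\beta\mapsto L^\beta$ is nondecreasing and convex, so $L^{3b}\ge2L^b-L^{-b}$. If $L^{-b}\le s$ and $2^{r-1}<L^b-s\le2^r$, it follows that $L^b\le s+2^r<L^{3b}$. Hence, up to a negligible error,

$$0\le\Pr(L^{-b}\le s)-\Pr(L^b\le s)\le\Pr(s<L^b\le s+1)+\sum_{1\le r\le4\ell}\big[\Pr(L^b\le s+2^r)-\Pr(L^{3b}\le s+2^r)\big].$$

By Proposition 12, each term on the right is $\prec(1+I\varepsilon w)/\sigma$. Proposition 12 therefore holds also for $\beta=-b$. With (6.1), this gives (2.3). $\square$

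## 7. The range of validity

The term $k^2/n$ in (2.3) collects three errors: the fifth cumulant, the next coefficient of $\Psi$, and the times at which two indices are close. The first two concern one or two rows, and a solvable model with more parameters might absorb them. The third includes an interaction of three adjacent rows, which we do not know how to match by a determinantal model. It is natural to expect that this interaction mainly alters the centring and scaling, and that (2.4) then persists in wider rectangles, with a continuity correction in the lattice case. We have not proved this. In particular, the case of $k$ proportional to $n$ is not covered by our results.
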